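# Sharp Thresholds for LASSO Support Recovery of High Dimensional Single Index Models with Elliptical Designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neykov, Liu and Cai (2016) showed that under a Gaussian design the least squares LASSO recovers the signed support of an $s$-sparse single index model (SIM) from order $s\log(p-s)$ observations. They conjectured that recovery extends to elliptical designs, and left open whether the sample size stays of this order. We answer both questions. For elliptical designs with finite covariance, an arbitrary covariance matrix and an unknown link, we give matching conditions for success and for failure along the whole LASSO path. For Gaussian designs this reduces the moment assumption on the response from four to two and gives sharp constants. For other elliptical designs the threshold depends on the kurtosis of the radius, and the Gaussian order can be lost. In the linear model with a multivariate $t_3$ design, for example, the threshold is $\frac{\pi}{2}s\log^2(p-s)$. Normalizing the rows of the design restores the Gaussian order.

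## 1 Introduction

The LASSO is routinely used to select variables in data that are neither linear nor Gaussian. A standard way to model the first departure is the *single index model* (SIM)

$$Y=f(X^\top\beta_0,\varepsilon),\qquad \varepsilon \text{ independent of } X,\tag{1}$$

where $\beta_0\in\mathbb R^p$ has $s$ nonzero entries and neither $f$ nor the law of $\varepsilon$ is known. Given $n$ independent observations, the least squares LASSO is

$$\widehat\beta\in\arg\min_{\beta\in\mathbb R^p}\Big\{\frac1{2n}\sum_{i=1}^n(Y_i-X_i^\top\beta)^2+\lambda\|\beta\|_1\Big\}.\tag{2}$$

Neykov, Liu and Cai (2016), henceforth NLC, studied (2) for $X\sim\mathcal N(0,\Sigma)$ and $\mathbb EY^4<\infty$. Under conditions on $\Sigma$ and on the smallest coefficient, their main theorem recovers the signed support once

$$n_{p,s}=n/\{s\log(p-s)\}$$

exceeds a large enough constant. They suspected that recovery also holds for elliptical $X$, and asked whether a bounded $n_{p,s}$ is still enough.

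We determine when (2) succeeds and when it fails for elliptical designs with finite covariance. The LASSO behaves as it would with a known Gram matrix and Gaussian noise of an explicit level (Theorem 1). This has three consequences.

- If the radius of $X$ has four moments and its product with $Y$ has two, then both conclusions of the NLC theorem hold, with explicit constants (Corollary 1). The conditions are weaker than theirs even for Gaussian designs.
- For $\Sigma=I$ and coefficients of equal size, we find the exact critical value of $n_{p,s}$, and a necessary and sufficient moment condition for it to be finite (Proposition 1).
- If the radius has no fourth moment, the critical value can be infinite. For linear and logistic models we then find the new threshold, including its constant (Proposition 2).

### 1.1 Overview of Related Work

Li and Duan (1989) showed that population least squares identifies the direction of $\beta_0$ under elliptical designs. In high dimensions, $\ell_2$ error bounds were proved by Plan and Vershynin (2016) for Gaussian designs. Goldstein, Minsker and Wei (2018) obtained such bounds for heavy-tailed elliptical designs, using a truncated estimator and a known $\Sigma$. Eftekhari, Banerjee and Ritov (2021) treat inference under sub-Gaussian elliptical designs. These papers do not address support recovery.

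For support recovery in non-Gaussian SIMs, Wang and Zhu (2015) analyze a rank-based LASSO with $p$ polynomial in $n$. Rejchel and Bogdan (2020) analyze thresholded and weighted versions of it, for sub-Gaussian designs and $n\gtrsim s^2\log p$.

The sharp thresholds that we know of concern linear models with Gaussian designs. Wainwright (2009) found the threshold $2s\log(p-s)$, and Dossal et al. (2012) made the accompanying signal conditions explicit. Javanmard and Montanari (2013) weakened the signal condition for correlated designs. Jia, Rohe and Yu (2013) and Chaabouni and Gamarnik (2026) allow unequal noise variances.

We use the primal dual witness construction of Wainwright (2009), and rotation invariance, which also appears there and in NLC. Leave-one-out analysis of regression with elliptical predictors was developed by El Karoui (2018) for $p$ proportional to $n$. Our noise level is a version of the sandwich variance of White (1980), damped by the leverages.

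### 1.2 Organization

Section 2 states the results, first for $\Sigma=I$ and then for general $\Sigma$. Section 3 proves the main theorem. Section 4 evaluates the thresholds in examples, and Section 5 discusses what remains open. The appendices contain the remaining proofs.

## 2 Main Results

### 2.1 Preliminaries and Notation

We consider a sequence of problems indexed by $n$, in which all parameters and distributions may vary. Let $S$ be the support of $\beta_0$ and put $q=p-s$. Throughout,

$$s\to\infty,\qquad q\to\infty,\qquad n/s\to\infty.$$

The probability bounds of NLC also need the first two conditions in order to tend to one. The third holds whenever $n_{p,s}$ is bounded below.

We write w.h.p. for "with probability tending to one" and UI for "uniformly integrable along the sequence". The Euclidean and operator norms are $\|\cdot\|$, and for a matrix $\|\cdot\|_\infty$ is the largest absolute row sum. Data matrices are written $\mathbb X,\mathbb Z,\dots$ and data vectors $\mathbf Y,\mathbf T,\dots$

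The design is elliptical:

$$X=R\,\Sigma^{1/2}U.\tag{3}$$

Here $\Sigma$ is positive definite, $U$ is uniform on the sphere of radius $\sqrt p$, and the *radius* $R>0$ is independent of $U$. We normalize $\beta_0^\top\Sigma\beta_0=1$ and put

$$T=X^\top\beta_0,\qquad c_0=\mathbb E(YT),\qquad \xi^2=\mathbb E(Y-c_0T)^2\in[0,\infty].$$

**Assumption 1 (Finite Covariance).** $\mathbb ER^2=1$, the variables $R^2$, $R|Y|$ and $|TY|$ are UI, and $c_0$ is bounded away from zero.

The integrability here is a uniform version of the existence of $\mathbb E(XX^\top)=\Sigma$ and $\mathbb E(XY)$. Replacing $Y$ by $-Y$ if necessary, we take $c_0>0$.

**Definition.** The LASSO *succeeds* at $\lambda$ if (2) has a unique solution and this solution has the sign vector of $\beta_0$. It *fails* at $\lambda$ if no solution has this sign vector. The *path succeeds* if the LASSO succeeds at some $\lambda>0$, and the *path fails* if it fails at every $\lambda>0$.

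### 2.2 Sample Size Thresholds under $\Sigma=I$

We begin with the setting in which NLC measure optimality, namely $\Sigma=I$ and $|\beta_{0j}|=s^{-1/2}$ on $S$. To keep the model fixed as $p$ grows, let

$$X=R_0G,\qquad G\sim\mathcal N(0,I_p),$$

with $R_0>0$, $G$ and $\varepsilon$ independent. The link and the laws of $R_0$ and $\varepsilon$ do not depend on $n$. Assume that

$$\mathbb ER_0^2=1,\qquad \mathbb E\{(R_0+|T|)|Y|\}<\infty,\qquad c_0>0,\qquad \vartheta_n:=\frac{\log s}{\log q}\to\vartheta\in[0,\infty).$$

We call this the *benchmark setting*. Define, with values in $[0,\infty]$,

$$V(t)=\mathbb E\{R_0^2(Y-tT)^2\},\qquad 
\Gamma^*=\inf_{0<t<c_0}2V(t)\max\Big\{\frac1{(c_0-t)^2},\frac{\vartheta}{t^2}\Big\}.\tag{4}$$

**Proposition 1.** In the benchmark setting, suppose that $\vartheta>0$ or $\mathbb ER_0^4<\infty$. If $\liminf n_{p,s}>\Gamma^*$, the path succeeds w.h.p. If $\limsup n_{p,s}<\Gamma^*$, the path fails w.h.p.

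Thus order $s\log(p-s)$ observations suffice **if and only if** $V(t)<\infty$ for some $t\in(0,c_0)$. When $\mathbb ER_0^4<\infty$, this says $\mathbb E(R_0^2Y^2)<\infty$.

For a Gaussian design $V(t)=\xi^2+(c_0-t)^2$. Equating the two terms of the maximum gives

$$\Gamma^*=2\big\{1+(1+\sqrt\vartheta)^2\,\xi^2/c_0^2\big\}.\tag{5}$$

In particular, two moments of $Y$ are necessary and sufficient in the Gaussian case.

The next result finds the threshold in two basic cases where $\Gamma^*=\infty$. Put

$$K_n=\mathbb E\,\frac{R_0^4}{(1+sR_0^2/n)^2}.$$

**Proposition 2.** In the benchmark setting, let $\vartheta>0$ and $\mathbb ER_0^4=\infty$. Suppose that one of the following holds.

(a) $\mathbb E\{(Y-c_0T)^2\mid T\}$ is bounded, as in the linear model. In this case put $\ell=\log(p-s)$.

(b) $\mathbb E(Y^2\mid T)$ is bounded, as in the logistic model. In this case put $\ell=\log s$.

Then the path succeeds w.h.p. if $\liminf n/(K_ns\ell)>2$, and fails w.h.p. if $\limsup n/(K_ns\ell)<2$.

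Without a finite covariance, recovery can be impossible at every sample size.

**Proposition 3.** Let $X=R_0G$ with $\mathbb P(R_0>x)\sim b_0x^{-\alpha}$, where $b_0>0$ and $0<\alpha<2$. Let $Y=X^\top\beta_0+\varepsilon$ with any $\beta_0$ having $s$ nonzero entries. However fast $n$ grows, the path fails w.h.p. if $\varepsilon=0$, and with probability at least $1/2-o(1)$ if $\varepsilon$ is symmetric.

### 2.3 LASSO with General $\Sigma$

We return to (3) and an arbitrary $\beta_0$. Let $z=\operatorname{sign}(\beta_{0S})$. The matrix $\mathbb X_S$ has full column rank almost surely, and the primal dual witness is

$$\check\beta(\lambda)=(\mathbb X_S^\top\mathbb X_S)^{-1}(\mathbb X_S^\top\mathbf Y-n\lambda z),\qquad g(\lambda)=n^{-1}\mathbb X_{S^c}^\top\{\mathbf Y-\mathbb X_S\check\beta(\lambda)\}.$$

The Karush–Kuhn–Tucker conditions give the following (Wainwright, 2009).

- The LASSO succeeds at $\lambda$ if $z_j\check\beta_j>0$ for all $j\in S$ and $|g_j|<\lambda$ for all $j\notin S$.
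- It fails at $\lambda$ if some $z_j\check\beta_j\le0$ or some $|g_j|>\lambda$.

**The Gaussian criterion.** Put

$$\Omega=\Sigma_{SS}^{-1},\qquad \nu=\Omega z,\qquad \mu=\Sigma_{S^cS}\Omega z,\qquad \Sigma_{S^c|S}=\Sigma_{S^cS^c}-\Sigma_{S^cS}\Omega\Sigma_{SS^c}.$$

Let $\sigma_j^2=\Omega_{jj}$ for $j\in S$ and $\sigma_j^2=(\Sigma_{S^c|S})_{jj}$ for $j\notin S$. Let $(\sigma_jN_j)_{j\in S}\sim\mathcal N(0,\Omega)$ and $(\sigma_jN_j)_{j\notin S}\sim\mathcal N(0,\Sigma_{S^c|S})$ be independent. Define

$$\Phi(\lambda,c,\tau)=\mathbb E\max\left[\max_{j\in S}\Big\{z_jN_j-\frac{c|\beta_{0j}|-\lambda z_j\nu_j}{\tau\sigma_j}\Big\},\ \max_{j\notin S}\Big\{\Big|N_j+\frac{\lambda\mu_j}{\tau\sigma_j}\Big|-\frac{\lambda}{\tau\sigma_j}\Big\}\right].$$

To interpret $\Phi$, replace $\mathbb X^\top\mathbb X/n$ by $\Sigma$, and $\mathbb X^\top\mathbf Y/n$ by a draw from $\mathcal N(c\Sigma\beta_0,\tau^2\Sigma)$. Then $\Phi$ is the expected largest standardized violation of the witness conditions.

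**The noise level.** Put $Z=\Omega^{1/2}X_S$, $\theta=\Omega^{-1/2}\beta_{0S}$ and $v=\Omega^{1/2}z$. Let $L=\operatorname{span}(\theta,v)$, which has dimension $k\le2$, and let $A$ be the projection of $Z$ on $L$. Define

$$\rho^2=\frac{pR^2-\|A\|^2}{p-k},\qquad \omega=\frac1{1+s\rho^2/n},\qquad \|y\|_*^2=\frac1{n^2}\sum_{i=1}^n\omega_i^2\rho_i^2y_i^2\quad(y\in\mathbb R^n).$$

The variable $\rho$ is the radius measured outside $L$, and $\rho/R\to1$ in probability. The number $1-\omega_i$ approximates the leverage of observation $i$. The noise level is

$$\tau_\lambda=\|\mathbf Y-\mathbb A\tilde a_\lambda\|_*,\qquad \tilde a_\lambda=\arg\min_{a\in L}\Big\{\frac1{2n}\sum_{i=1}^n\omega_i(Y_i-A_i^\top a)^2+\lambda v^\top a\Big\}.\tag{6}$$

It comes from a regression on at most two variables. It has a simple deterministic equivalent under the next assumption, which is stated in terms of

$$V_\lambda=\mathbb E\{\rho^2(Y-c_0T+\lambda X_S^\top\nu)^2\}.$$

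**Assumption 2 (Finite Kurtosis).** $R^4$ and $\rho^2Y^2$ are UI, and $V_0$ is bounded away from zero.

**Theorem 1.** Let Assumption 1 hold. Fix $\epsilon\in(0,1/2]$ and any sequence $M_n\to\infty$. Then w.h.p. the following hold simultaneously for all $\lambda>0$.

i. If $\Phi\big(\lambda,(1-\epsilon)c_0,(1+\epsilon)\tau_\lambda\big)\le-M_n$, the LASSO succeeds at $\lambda$.

ii. If $\Phi\big(\lambda,(1+\epsilon)c_0,(1-\epsilon)\tau_\lambda\big)\ge M_n$, the LASSO fails at $\lambda$.

If Assumption 2 also holds, $\tau_\lambda$ may be replaced by $\sqrt{V_\lambda/n}$.

The theorem assumes nothing about the spectrum of $\Sigma$, its correlations, or the sizes of the coefficients. The two conditions differ only by the factors $1\pm\epsilon$ and by $M_n$, which may grow arbitrarily slowly.

We next give explicit sufficient conditions in the form used by NLC. Let $\lambda_{\min}$ be the smallest eigenvalue of $\Sigma_{SS}$, let $D=\max_{j\notin S}\sigma_j^2$, and put

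$$\bar V_\lambda=\sup\Big\{\mathbb E\,\rho^2(Y-c_0T-Z^\top u)^2:\ \|u\|\le\lambda\sqrt{s/\lambda_{\min}}\Big\}.$$

**Corollary 1.** Let Assumptions 1 and 2 hold. Fix $\epsilon>0$, and let $\lambda,\kappa>0$ be deterministic sequences.

i. Suppose that $\|\Sigma_{S^cS}\Omega\|_\infty\le1-\kappa$ and $\kappa\lambda\ge(1+\epsilon)\sqrt{2D\bar V_\lambda\log(p-s)/n}$. Then w.h.p. $\widehat\beta$ is unique and its support lies in $S$.

ii. Suppose that $\|\mu\|_\infty\le1-\kappa$, that $\kappa\lambda\ge(1+\epsilon)\sqrt{2DV_\lambda\log(p-s)/n}$, and that

$$c_0|\beta_{0j}|\ge(1+\epsilon)\Big\{\lambda|\nu_j|+\sigma_j\sqrt{2V_\lambda\log s/n}\Big\}\qquad\text{for all }j\in S.\tag{7}$$

Then the LASSO succeeds at $\lambda$ w.h.p.

**Remark 1.** For a Gaussian design, Assumptions 1 and 2 ask only that $Y^2$ be UI and that $c_0,\xi$ be bounded away from zero. Moreover $V_\lambda=\xi^2+\lambda^2z^\top\Omega z$ and $\bar V_\lambda=\xi^2+(1+o(1))\lambda^2s/\lambda_{\min}$. Part i then needs

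$$n_{p,s}\ge\frac{(2+\epsilon)D}{\kappa^2}\Big(\frac1{\lambda_{\min}}+\frac{\xi^2}{\lambda^2s}\Big),\qquad\text{whereas NLC need}\qquad n_{p,s}\ge\frac{4D}{\kappa^2}\Big(\frac4{\lambda_{\min}}+\frac{\xi^2+1}{\lambda^2s}\Big).$$

Their signal condition has three terms with unspecified constants. Two are $\lambda\|\Omega^{1/2}\|_\infty^2$ and $\|\Omega^{1/2}\|_\infty\sqrt{\log q/n}$, and the third involves $\|\beta_0\|_\infty$ and a condition number. Each of $|\nu_j|$, $\sigma_j^2$ and $z^\top\Omega z/s$ is at most $\|\Omega^{1/2}\|_\infty^2$. Under their assumptions $n_{p,s}\gtrsim1$ and $\log s\lesssim\log q$, the right side of (7) is therefore at most a constant times the sum of the first two terms. The third is not needed.

The constants in part ii cannot be improved, since optimizing $\lambda$ in the benchmark setting gives $\Gamma^*$.

#### 2.3.1 Design Transformations

The loss in Propositions 2 and 3 can be avoided by removing the radius. Goldstein, Minsker and Wei (2018) use the related idea of separating the radius from the direction and truncating.

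Let $X$ be as in (3), with no moment assumption on $R$, and put $X^\circ=X/R$. The pair $(X^\circ,Y)$ follows a SIM with noise $(R,\varepsilon)$ and radius one. For this pair, the only moment condition in Assumptions 1 and 2 is that $Y^2$ be UI. An observable substitute for $X_i^\circ$ is

$$\widehat X_i=\sqrt{\operatorname{tr}\Sigma}\;X_i/\|X_i\|.$$

The factor $\sqrt{\operatorname{tr}\Sigma}$ only rescales the path, so $\Sigma$ need not be known.

**Proposition 4.** Let $(X^\circ,Y)$ satisfy Assumptions 1 and 2. Suppose either that $\Sigma=I$, or that $\log p=O(n)$ and $n\log n=O(\operatorname{tr}\Sigma/\|\Sigma\|)$. Then Theorem 1 and Corollary 1.ii, with all quantities computed for $(X^\circ,Y)$, hold for the LASSO applied to $(\widehat X_i,Y_i)$.

## 3 Proof of Theorem 1

We condition on the radii and on the coordinates in $L$. What remains of the witness is rotation invariant, so it is enough to find the lengths of two vectors. In this section all $o_P$ and $O_P$ terms are uniform in $\lambda$ and $j$.

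### 3.1 Reduction to the Subspace $L$

Write $Z=(A,B)$ in orthonormal bases of $L$ and $L^\perp$, with $\theta$ as the first basis vector. Put $C=\Sigma_{S^c|S}^{-1/2}(X_{S^c}-\Sigma_{S^cS}\Omega X_S)$. Then $(A,B,C)$ is $R$ times a rotation of $U$.

Let $\mathcal G$ be the $\sigma$-field generated by $(R_i,A_i,Y_i)_{i\le n}$. The vectors $(\bar B_i,\bar C_i)=(B_i,C_i)/\rho_i$ are i.i.d., uniform on the sphere of radius $\sqrt{p-k}$, and independent of $\mathcal G$.

Let $P=I-\mathbb B(\mathbb B^\top\mathbb B)^{-1}\mathbb B^\top$ and $W=\operatorname{diag}(\omega_i)$. The vector $\Omega^{-1/2}\check\beta$ minimizes $\|\mathbf Y-\mathbb Zx\|^2/(2n)+\lambda v^\top x$. Since $v\in L$, its components in $L$ and $L^\perp$ are

$$a_\lambda=(\mathbb A^\top P\mathbb A)^{-1}(\mathbb A^\top P\mathbf Y-n\lambda v),\qquad b_\lambda=(\mathbb B^\top\mathbb B)^{-1}\mathbb B^\top e_\lambda,$$

where $e_\lambda=\mathbf Y-\mathbb Aa_\lambda$. The residual is $Pe_\lambda$, and so

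$$\check\beta=\Omega^{1/2}(a_\lambda+b_\lambda),\qquad g=\lambda\mu+n^{-1}\Sigma_{S^c|S}^{1/2}\mathbb C^\top Pe_\lambda.\tag{8}$$

Let $\mathcal V$ be the span of $\mathbf Y$ and the columns of $\mathbb A$. The next lemma, proved in Appendix B, is the main estimate. It does not require $\mathbb B^\top\mathbb B/n$ to converge in operator norm, which can fail under Assumption 1.

**Lemma 1.** Under Assumption 1, the following hold uniformly in $y\in\mathcal V$ and $u\in L$.

(a) $\|(\mathbb B^\top\mathbb B)^{-1}\mathbb B^\top y\|^2=(1+o_P(1))\,s\|y\|_*^2$ and $\|n^{-1}\mathbb C^\top Py\|^2=(1+o_P(1))\,q\|y\|_*^2$.

(b) $\|\mathbb Au\|_*=o_P(s^{-1/2})\|u\|$ and $\|n^{-1}\mathbb A^\top(P-W)y\|=o_P(s^{1/2})\|y\|_*$.

(c) $n^{-1}\mathbb A^\top P\mathbb A=I+o_P(1)$ and $n^{-1}\mathbb A^\top P\mathbf Y=c_0\theta+o_P(1)$.

By part (c),

$$a_\lambda=c_0\theta-\lambda v+o_P(1+\lambda\|v\|).\tag{9}$$

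Put $\bar\lambda=2c_0/\|v\|$. By (9), w.h.p. $z^\top\check\beta=v^\top a_\lambda<0$ for all $\lambda>\bar\lambda$, so the LASSO fails at all such $\lambda$. The hypothesis of part i cannot hold there. Indeed, it forces $\lambda z_j\nu_j<c_0|\beta_{0j}|$ on $S$, and summing over $j$ gives $\lambda\|v\|^2<c_0v^\top\theta\le c_0\|v\|$. It therefore suffices to prove the theorem for $\lambda\le\bar\lambda$.

The error in (9) is too large to control single coordinates. With $\tau_\lambda^\circ=\|e_\lambda\|_*$, we claim that for $\lambda\le\bar\lambda$,

$$a_\lambda=\eta_\lambda(c_\lambda\theta-\lambda v)+O_P(\tau^\circ_\lambda),\qquad \eta_\lambda=1+o_P(1),\quad c_\lambda=c_0+o_P(1).\tag{10}$$

For $k=1$ this is (9). For $k=2$, write $\mathbb A=(\mathbf T,\mathbf T')$, $a_\lambda=(a_1,a_2)$ and $v=(v_1,v_2)$.

Given $(R_i,T_i,Y_i,B_i)_{i\le n}$, the law of the matrix $(\mathbf T',\mathbb C)$ is invariant under rotations of $\mathbb R^{q+1}$. Hence the image of $\operatorname{span}(\mathbf Y,\mathbf T)$ under $y\mapsto(\mathbf T',\mathbb C)^\top Py$ is a rotation invariant random subspace of dimension at most two. The projection of the first basis vector on it has mean square length at most $2/(q+1)$. By Lemma 1(a), uniformly over this span,

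$$n^{-1}|\mathbf T'^\top Py|=O_P(q^{-1/2})\,\|n^{-1}\mathbb C^\top Py\|=O_P(\|y\|_*).$$

Take $y=\mathbf Y-a_1\mathbf T=e_\lambda+a_2\mathbf T'$. By Lemma 1(b), $\|y\|_*\le\tau_\lambda^\circ+o_P(|a_2|)$. The normal equation $n^{-1}\mathbf T'^\top Pe_\lambda=\lambda v_2$ now gives

$$(1+o_P(1))\,a_2+\lambda v_2=O_P(\tau^\circ_\lambda).$$

So $a_2=-\eta_\lambda\lambda v_2+O_P(\tau_\lambda^\circ)$ with $\eta_\lambda=1+o_P(1)$. Setting $c_\lambda=a_1/\eta_\lambda+\lambda v_1$ and using (9) proves (10).

### 3.2 Identifying the Noise Level

Let $\tilde e_\lambda=\mathbf Y-\mathbb A\tilde a_\lambda$. The normal equations for $\tilde a_\lambda$ and $a_\lambda$ read $\mathbb A^\top W\tilde e_\lambda=n\lambda v=\mathbb A^\top Pe_\lambda$. Therefore

$$\mathbb A^\top P\mathbb A\,(a_\lambda-\tilde a_\lambda)=\mathbb A^\top(P-W)\tilde e_\lambda.$$

Lemma 1 gives $\|a_\lambda-\tilde a_\lambda\|=o_P(\sqrt s)\,\tau_\lambda$, and then $\|e_\lambda-\tilde e_\lambda\|_*=o_P(\tau_\lambda)$. Thus

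$$\tau_\lambda^\circ=(1+o_P(1))\,\tau_\lambda.\tag{11}$$

Now let Assumption 2 hold, and put $w=Y-c_0T$. Since $\mathbb E(Aw)=0$, we have $\lambda v=\mathbb E\{A(w+\lambda A^\top v)\}$. By Cauchy–Schwarz,

$$\lambda^2\|v\|^2\le V_\lambda\,\mathbb E(\|A\|^2/\rho^2)=O(V_\lambda),$$

because $\|A\|^2/(k\rho^2)$ has the $F_{k,p-k}$ distribution. Also $\sqrt{V_0}\le\sqrt{V_\lambda}+O(\lambda\|v\|)$. Hence

$$V_\lambda\gtrsim1+\lambda^2\|v\|^2.\tag{12}$$

By fact (F1) of Appendix A, the Gram matrix of $(\mathbf w,\mathbb A)$ for the norm $\sqrt n\,\|\cdot\|_*$ differs by $o_P(1)$ from the second moment matrix of $\rho\,(w,A)$. Together with (9) and (12), this shows that (11) also holds with $\sqrt{V_\lambda/n}$ in place of $\tau_\lambda$. The rest of the proof uses $\tau_\lambda$ only through (11).

### 3.3 A Gaussian Representation of the Witness

Let $\mathcal H$ be generated by $\mathcal G$ and $P$. The vectors $a_\lambda$ and $e_\lambda$ are $\mathcal H$-measurable and affine in $\lambda$. Also $e_\lambda\ne0$, because $\mathbb A^\top Pe_\lambda=n\lambda v$.

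The $e_\lambda$ span a space of dimension at most two. Let $\psi(\lambda)\in\mathbb R^2$ be the coordinates of $e_\lambda$ in an $\mathcal H$-measurable basis that is orthonormal for $\|\cdot\|_*$. Then $\psi$ is affine and $\|\psi(\lambda)\|=\tau^\circ_\lambda$. By Lemma 1(a), $b_\lambda=\mathbb M\psi(\lambda)$ for an $(s-k)\times2$ matrix with $\mathbb M^\top\mathbb M/s=I+o_P(1)$. If the span has dimension one, we append a zero to $\psi$ and an orthogonal column of equal length to $\mathbb M$.

Apply one independent, uniformly random orthogonal matrix $O$ to all the $B_i$. This preserves the law of the data, leaves the variables generating $\mathcal H$ unchanged, and turns $\mathbb M$ into $O\mathbb M$. The frame $O\mathbb M(\mathbb M^\top\mathbb M)^{-1/2}$ is uniform and independent of the unrotated data. We may thus write it as $\mathbb G(\mathbb G^\top\mathbb G)^{-1/2}$, where $\mathbb G$ is a standard Gaussian matrix independent of $\mathcal H$. Since $\mathbb G^\top\mathbb G/s=I+o_P(1)$,

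$$b_\lambda=\mathbb G\{\psi(\lambda)+o_P(\tau_\lambda^\circ)\}.$$

Adding $k$ independent Gaussian rows to $\mathbb G$, one for each direction of $L$, changes the right side by a vector of norm $O_P(\tau_\lambda^\circ)$. An independent rotation of the $C_i$ gives the same representation for $n^{-1}\mathbb C^\top Pe_\lambda$.

The $j$th row of $\Omega^{1/2}$, or of $\Sigma_{S^c|S}^{1/2}$, has norm $\sigma_j$. Substituting in (8) therefore gives, for all $\lambda>0$,

$$\check\beta_j=(\Omega^{1/2}a_\lambda)_j-\sigma_j\{\langle\mathbf N_j,\psi(\lambda)\rangle+\zeta_j\},\qquad g_j=\lambda\mu_j+\sigma_j\{\langle\mathbf N_j,\psi(\lambda)\rangle+\zeta_j\},\tag{13}$$

for $j\in S$ and $j\notin S$ respectively, with

$$|\zeta_j|\le\{o_P(1)\|\mathbf N_j\|+O_P(1)\}\,\tau_\lambda^\circ.\tag{14}$$

Here $\mathbf N_j\in\mathbb R^2$. The two coordinates of $(\mathbf N_j)_{j\le p}$ are independent copies of the vector $N$ of Section 2.3, and are independent of $\mathcal H$.

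### 3.4 Verifying Dual Feasibility and Sign Consistency

The following lemma, proved in Appendix B, treats all $\lambda$ at once.

**Lemma 2.** Let $(\mathbf N_j)$ be a finite family in $\mathbb R^2$ whose two coordinates are independent copies of a centered Gaussian vector $(N_j)$ with unit variances. Let $m_j(\lambda)\in\mathbb R$ and $\psi(\lambda)\in\mathbb R^2\setminus\{0\}$ be deterministic and affine on an interval. Put

$$F(\lambda,\tau)=\mathbb E\max_j\{N_j-m_j(\lambda)/\tau\}.$$

Let $0<\epsilon\le1/2$, $\delta=\epsilon/10$ and $M\ge1$. With probability at least $1-C_\epsilon/M$, where $C_\epsilon$ depends only on $\epsilon$, the following hold for all $\lambda$ in the interval.

(a) If $F(\lambda,\tau)\le-M$ for some $\tau\ge(1+\epsilon)\|\psi\|$, then for every $j$,
$$\langle\mathbf N_j,\psi\rangle+(\delta\|\mathbf N_j\|+\sqrt M)\|\psi\|<m_j.$$

(b) If $F(\lambda,\tau)\ge M$ for some $\tau$ with $\|\psi\|/4\le\tau\le(1-\epsilon)\|\psi\|$, then for some $j$,
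$$\langle\mathbf N_j,\psi\rangle-(\delta\|\mathbf N_j\|+\sqrt M)\|\psi\|>m_j.$$

For $\lambda\le\bar\lambda$, insert (10) into (13) and divide by $\eta_\lambda$. This gives

$$\check\beta_j/\eta_\lambda=c_\lambda\beta_{0j}-\lambda\nu_j-\sigma_j\{\langle\mathbf N_j,\psi\rangle+\zeta_j'\},$$

where $\zeta_j'$ again satisfies (14). Conditionally on $\mathcal H$, apply Lemma 2 with $M=M_n$ and with $\epsilon/2$ in place of $\epsilon$, to the family

$$z_j\mathbf N_j\ \text{ with }\ m_j=\frac{c|\beta_{0j}|-\lambda z_j\nu_j}{\sigma_j}\quad(j\in S),\qquad \pm\mathbf N_j\ \text{ with }\ m_j^\pm=\frac{\lambda(1\mp\mu_j)}{\sigma_j}\quad(j\notin S).$$

For this family $F(\lambda,\tau)=\Phi(\lambda,c,\tau)$. The following three statements hold w.h.p.

- The remainders are within the allowance $(\delta\|\mathbf N_j\|+\sqrt{M_n})\|\psi\|$, by (14).
- We have $|c_\lambda-c_0|\le\epsilon c_0$, by (10).
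- The values $\tau=(1\pm\epsilon)\tau_\lambda$ lie in the ranges required by the lemma, by (11).

Part (a) with $c=(1-\epsilon)c_0$ shows that under the hypothesis of i all witness conditions hold strictly. Part (b) with $c=(1+\epsilon)c_0$ shows that under the hypothesis of ii one of them is strictly violated. ∎

## 4 Examples

We evaluate the thresholds in the benchmark setting. All values below come from the formulas, not from simulation.

**Gaussian designs.** NLC simulate models with standard normal noise and $s=\sqrt p$, so that $\vartheta=1/2$. For their links $T+\sin T$, $T^3$ and $\sinh T$, formula (5) gives $\Gamma^*\approx4.40$, $6.53$ and $5.17$.

**The linear model.** Let $Y=T+\varepsilon$ with centered noise of variance $\xi^2<\infty$, and let $\vartheta>0$. Then $V(t)=\xi^2+(1-t)^2\mathbb ER_0^4$, so

$$\Gamma^*=2\{\mathbb ER_0^4+(1+\sqrt\vartheta)^2\xi^2\}.$$

Suppose that $\mathbb P(R_0>x)\sim b_0x^{-\alpha}$. Integration by parts gives

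$$K_n=\int_0^\infty2y(1+sy/n)^{-3}\,\mathbb P(R_0^2>y)\,dy.$$

Hence $K_n\sim2b_0\log(n/s)$ for $\alpha=4$. For $2<\alpha<4$ we get $K_n\sim2b_0\,\mathrm B_\alpha\,(n/s)^{2-\alpha/2}$, where $\mathrm B_\alpha$ is the beta function at $(2-\alpha/2,\,1+\alpha/2)$.

The multivariate $t_\alpha$ design with unit variances has $R_0^2=(\alpha-2)/\chi_\alpha^2$. Propositions 1 and 2 give the following thresholds.

| Degrees of freedom | Threshold for $n$ |
|---|---|
| $\alpha>4$ | $2\big\{\frac{\alpha-2}{\alpha-4}+(1+\sqrt\vartheta)^2\xi^2\big\}\,s\log q$ |
| $\alpha=4$ | $2s\log q\,\log\log q$ |
| $2<\alpha<4$ | $s\,(4b_0\mathrm B_\alpha\log q)^{2/(\alpha-2)}$ |
| $\alpha=3$ | $\frac\pi2\,s\log^2q$ |

By Proposition 4, the normalized LASSO needs only $O(s\log q)$ observations in all these cases. So the plain LASSO is not sample size optimal for $\alpha\le4$.

**Dependence on the link.** For $Y=T+\sin T+\varepsilon$ with standard normal noise, $c_0=1+\mathbb E(R_0^2e^{-R_0^2/2})>1$ and $V(1)<\infty$. Hence $\Gamma^*<\infty$ even under a $t_3$ design. At a suitable $\lambda$, the shrunken fit cancels the unbounded part of the link.

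## 5 Discussion

Signed support recovery by the least squares LASSO extends from Gaussian designs to elliptical designs with finite covariance. The Gaussian order of the sample size holds under Assumption 2 and the usual conditions on $\Sigma$ and $\beta_0$. Proposition 1 says exactly when this order is retained in the benchmark setting.

Our statements are asymptotic. Unlike NLC, we give no rate for the error probability, since we assume only uniform integrability. We have not treated bounded $s$. For designs with infinite variance we have only the negative result of Proposition 3 and the remedy of Proposition 4. Finally, the thresholds concern the best $\lambda$ on the path, and we do not address how to choose it from the data.

## Appendix A: Auxiliary Lemmas

We use four standard facts.

**(F1)** Let $H$ be UI, with i.i.d. copies $H_i$. Then $n^{-1}\sum_iH_i=\mathbb EH+o_P(1)$ and $\max_i|H_i|=o_P(n)$. Also $\mathbb E|H\eta|\to0$ for every bounded $\eta=o_P(1)$. The product of $H$ with an independent variable that is bounded in $L^2$ is UI.

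**(F2)** Let $U$ be uniform on the sphere of radius $\sqrt m$ in $\mathbb R^m$. Then $\mathbb Ee^{x^\top U}\le e^{\|x\|^2/2}$. The mean square of $l$ of its coordinates is $m/l$ times a Beta$(l/2,(m-l)/2)$ variable. It has mean one, variance at most $2/l$, and bounded moments of each positive order. As $l\to\infty$, its moments of each negative order are bounded as well.

**(F3)** Let $x_1,\dots,x_n$ be i.i.d. in $\mathbb R^m$ with $m\le n$ and sub-Gaussian norm at most $K$. Then $\|n^{-1}\sum_ix_ix_i^\top-\mathbb Ex_1x_1^\top\|=O_P(K^2\sqrt{m/n})$ (Vershynin, 2012, Remark 5.40, after rescaling).

**(F4)** If the $N_j$ are jointly Gaussian with unit variances and the $u_j$ are constants, then $\operatorname{Var}\{\max_j(N_j-u_j)\}\le1$, by the Gaussian Poincaré inequality. Consequently, the expected maximum over a union of two index sets exceeds the larger of the two expected maxima by at most 2.

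**Lemma 3.** Under Assumption 1 there is a sequence $\delta_n\to0$ such that w.h.p., for all $J\subset\{1,\dots,n\}$ with $|J|\le2$, the matrix

$$n^{-1}\sum_{i\notin J}Z_iZ_i^\top-(1-\delta_n)I$$

is positive semidefinite with trace at most $2\delta_ns$. By restriction to $L^\perp$, the same holds with $B_i$ in place of $Z_i$.

*Proof.* Let $t_n=(n/s)^{1/8}$. By (F2), (F3) and the uniform integrability of $R^2$,

$$n^{-1}\sum_iZ_iZ_i^\top\mathbf 1\{R_i\le t_n\}=I+o_P(1)$$

in operator norm. By sub-Gaussianity, $\max_i\|Z_i/R_i\|^2=O_P(s+\log n)$. So the largest single term of this average has norm $O_P\{t_n^2(s+\log n)/n\}=o_P(1)$. The rows with $R_i>t_n$ add a positive semidefinite matrix, which proves the lower bound. The trace bound follows from $n^{-1}\sum_i\|Z_i\|^2/s=1+o_P(1)$, which holds by (F1). ∎

## Appendix B: Preliminary Results

### Proof of Lemma 1

Put $h_i=1-\omega_i=s\omega_i\rho_i^2/n$. Since $\rho^2\le2R^2$, we have $h=o_P(1)$.

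The variables $\rho^2$, $\|A\|^2$ and $\|A\||Y|$ are UI by (F1). For the last one, note that the second coordinate of $A$, if present, equals $\{(pR^2-T^2)/(p-1)\}^{1/2}$ times a symmetric variable of unit variance that is independent of $(R,T,Y)$. This also shows that $\mathbb E(AY)=c_0\theta$. By (F1),

$$n^{-1}\sum_ih_i\big(\rho_i^2+\|A_i\|^2+\|A_i\||Y_i|\big)=o_P(1).\tag{15}$$

The first claim of (b) follows, because $\|\mathbb Au\|_*^2\le\|u\|^2(sn)^{-1}\sum_ih_i\|A_i\|^2$.

*Step 1: deleting one or two rows.* Let $\mathcal E_J$ be the event in Lemma 3 for the $B_i$ and the set $J$. Let $\mathcal E$ be the intersection of these events, so that $\mathbb P(\mathcal E)\to1$. On $\mathcal E_J$, the matrix $Q_J=(n^{-1}\sum_{i\notin J}B_iB_i^\top)^{-1}$ satisfies $\|Q_J\|\le2$ and $\|Q_J-I\|_F^2=O(\delta_ns)$. In particular, at least $s/2$ of its eigenvalues exceed $1/2$ for large $n$.

For $i\in J$ define

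$$\gamma=\bar B_i^\top Q_J\bar B_i/s,\qquad \pi_{i,J}=\frac1{\omega_i(1+B_i^\top Q_JB_i/n)}=\frac1{\omega_i+h_i\gamma}.$$

Then $\pi_{i,J}\le\max(1,1/\gamma)$ and $\pi_{i,J}-1=h_i(1-\gamma)\pi_{i,J}$.

Condition on $\mathcal G$ and on the rows outside $J$, and suppose that $\mathcal E_J$ holds. By (F2) and the eigenvalue bounds, $\gamma$ and $1/\gamma$ have bounded moments of each order. Also $\mathbb E\|(Q_J-I)\bar B_i\|^2=o(s)$, and $\|\bar B_i\|^2/s\to1$ in probability. It follows that

$$(\pi_{i,J}-1)/h_i\to0\qquad\text{and}\qquad s^{-1/2}\|(\pi_{i,J}Q_J-I)\bar B_i\|\to0$$

in every $L^m$, uniformly in $i$, $J$ and the conditioning variables.

Write $Q=Q_\emptyset$ and $\pi_i=\pi_{i,\{i\}}$. The Sherman–Morrison formula gives, for $i\ne j$,

$$QB_i=\omega_i\pi_iQ_{\{i\}}B_i,\qquad P_{ii}=\omega_i\pi_i,\qquad P_{ij}=-n^{-1}\omega_i\omega_j\pi_i\pi_{j,\{i,j\}}\,B_i^\top Q_{\{i,j\}}B_j.$$

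On $\mathcal E_{\{i,j\}}$, the variable $s^{-1/2}\bar B_i^\top Q_{\{i,j\}}\bar B_j$ has bounded moments by (F2). Put $\mathbb E'(\cdot)=\mathbb E(\,\cdot\,\mathbf 1_{\mathcal E}\mid\mathcal G)$ and $\chi_i=1+\|\bar C_i\|^2/q$. Hölder's inequality yields, uniformly in $i\neq j$,

$$\begin{aligned}
\mathbb E'\|QB_i-\omega_iB_i\|^2&=o(s)\,\omega_i^2\rho_i^2,\\
\mathbb E'\{\chi_i(P_{ii}-\omega_i)^2\}&=o(1)\,\omega_i^2h_i^2,\\
\mathbb E'(\chi_iP_{ij}^2)&=O(s/n^2)\,\omega_i^2\rho_i^2\,\omega_j^2\rho_j^2.
\end{aligned}\tag{16}$$

Changing the sign of a single $B_i$ or a single $C_i$ preserves $\mathcal E$ and the conditional law given $\mathcal G$. Changing the sign of $B_j$ leaves $Q$ unchanged and changes the signs of the off-diagonal entries in row and column $j$ of $P$. These symmetries remove the cross terms in the second moments below.

*Step 2: part (a).* Let $y$ be $\mathcal G$-measurable. By (16),

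$$\mathbb E'\big\|(\mathbb B^\top\mathbb B)^{-1}\mathbb B^\top y-n^{-1}\mathbb B^\top Wy\big\|^2=n^{-2}\sum_iy_i^2\,\mathbb E'\|QB_i-\omega_iB_i\|^2=o(s)\|y\|_*^2.$$

Similarly,

$$\begin{aligned}
\mathbb E'\|n^{-1}\mathbb C^\top(P-W)y\|^2&\le\frac q{n^2}\sum_i\rho_i^2\Big[y_i^2\,\mathbb E'\{\chi_i(P_{ii}-\omega_i)^2\}+\sum_{j\ne i}y_j^2\,\mathbb E'(\chi_iP_{ij}^2)\Big]\\
&\le q\|y\|_*^2\Big\{o(1)+O\Big(n^{-1}\sum_ih_i\rho_i^2\Big)\Big\},
\end{aligned}$$

which is $o_P(q)\|y\|_*^2$ by (15).

If $\sum_it_i^2=1$, then $\|\sum_it_i\bar C_i\|^2$ has mean $q$ and variance at most $2q$, by (F2). Therefore $\|n^{-1}\mathbb C^\top Wy\|^2=(1+o_P(1))q\|y\|_*^2$. The same argument applies to $\mathbb B$, with $s-k$ in place of $q$. This proves (a) for a single $y$. Applying it to the elements of a $\|\cdot\|_*$-orthonormal basis of $\mathcal V$ and to their pairwise sums gives uniformity.

*Step 3: parts (b) and (c).* Let $x,y$ be $\mathcal G$-measurable. We use (16) to bound the diagonal part of $x^\top(P-W)y$ in $L^1$ and the off-diagonal part in $L^2$. This gives

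$$n^{-1}|x^\top(P-W)y|=O_P\Big(n^{-1}\sum_i\omega_ih_i|x_iy_i|+\sqrt s\,\|x\|_*\|y\|_*\Big).\tag{17}$$

By Cauchy–Schwarz, the first term is at most $s\|x\|_*\|y\|_*$. Let $x$ be a column of $\mathbb A$, so that $\|x\|_*=o_P(s^{-1/2})$. Taking $y$ in an orthonormal basis of $\mathcal V$ proves the second claim of (b). In particular $n^{-1}\mathbb A^\top(P-W)\mathbb A=o_P(1)$.

For $y=\mathbf Y$, the first term of (17) is $o_P(1)$ by (15). The second is $o_P(1)$ because $\|\mathbf Y\|_*\le n^{-1}\sum_i\rho_i|Y_i|=O_P(1)$. Finally, (15) and (F1) give $n^{-1}\mathbb A^\top W\mathbb A=I+o_P(1)$ and $n^{-1}\mathbb A^\top W\mathbf Y=c_0\theta+o_P(1)$. This proves (c). ∎

### Proof of Lemma 2

We may assume that $M$ is large. Put $H(\lambda,\tau)=\mathbb E\max_j\{\tau N_j-m_j(\lambda)\}$, so that $H=\tau F$. This function is convex in $\tau\ge0$, and by Jensen's inequality it is smallest at $\tau=0$. Hence it is nondecreasing in $\tau$.

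*Part (a).* Fix a $\lambda$ satisfying the hypothesis. Consider the four vectors $\psi'=\psi+\delta\|\psi\|(\pm1,\pm1)$. They have norm at most $(1+\epsilon)\|\psi\|\le\tau$, and

$$\langle\mathbf N_j,\psi\rangle+\delta\|\mathbf N_j\|\|\psi\|\le\max_{\psi'}\langle\mathbf N_j,\psi'\rangle.$$

For each $\psi'$, the variable $\max_j\{\langle\mathbf N_j,\psi'\rangle-m_j\}$ has mean $H(\lambda,\|\psi'\|)\le-M\|\psi\|$. Its variance is at most $4\|\psi\|^2$ by (F4). So the conclusion holds at this $\lambda$ with probability $1-O(M^{-2})$.

The set of $\lambda$ at which the conclusion holds is an interval, since it is a sublevel set of a convex function. Thus, for any two values that satisfy the hypothesis, the conclusion holds everywhere between them with probability $1-O(M^{-2})$. An increasing sequence of such intervals covers all values that satisfy the hypothesis, and (a) follows.

*Part (b).* The direction of $\psi$ turns monotonically through an angle of at most $\pi$. Split the interval into at most $\lceil\pi/\delta\rceil$ pieces, on each of which $\psi/\|\psi\|$ is within distance $\delta$ of a fixed unit vector $\phi$. It suffices to treat one piece.

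Let $N_j'$ and $N_j''$ be the coordinates of $\mathbf N_j$ along $\phi$ and $\phi^\perp$. These two families are independent. The affine function $t(\lambda)=(1-\epsilon/2)\langle\psi(\lambda),\phi\rangle$ satisfies

$$(1-\epsilon)\|\psi\|\le t\le(1-\epsilon/2)\|\psi\|.$$

Each $u_j=m_j/t$ is a ratio of affine functions, and so is monotone on the piece. Divide the indices into a nondecreasing class and a nonincreasing class.

If $\lambda$ satisfies the hypothesis, then $H(\lambda,t)\ge M\tau\ge Mt/4$. By (F4), one of the two classes has $\mathbb E\max_j\{N_j'-u_j(\lambda)\}\ge M/4-2$.

Fix a $\lambda_0$ at which this holds for the nondecreasing class. Within that class, let $j^*$ maximize $N_j'-u_j(\lambda_0)$, and let $j_0$ minimize $u_j(\lambda_0)$. With probability $1-O(1/M)$,

$$N'_{j^*}\ge u_{j^*}(\lambda_0)+M/8,\qquad N'_{j^*}\ge-\sqrt M,\qquad|N''_{j^*}|\le\sqrt M.$$

The first bound follows from (F4). The second holds because $N'_{j^*}\ge N'_{j_0}$ and $j_0$ is deterministic. The third holds because $j^*$ is independent of $N''$.

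On this event, for every $\lambda\le\lambda_0$ in the piece,

$$\begin{aligned}
\langle\mathbf N_{j^*},\psi\rangle-(\delta\|\mathbf N_{j^*}\|+\sqrt M)\|\psi\|&\ge\big(N'_{j^*}-2\delta\|\mathbf N_{j^*}\|-\sqrt M\big)\|\psi\|\\
&\ge tN'_{j^*}-3\sqrt M\|\psi\|\\
&\ge m_{j^*}(\lambda)+(M/16-3\sqrt M)\|\psi\|>m_{j^*}(\lambda).
\end{aligned}$$

Letting $\lambda_0$ increase through its possible values covers all of them, with the same probability bound. The nonincreasing class is handled in the same way, using $\lambda\ge\lambda_0$. ∎

## Appendix C: Lower Bound under Infinite Variance

### Proof of Proposition 3

In the linear model $g(\lambda)=\lambda\hat\mu+g^0$, where $\hat\mu=\mathbb X_{S^c}^\top\mathbb X_S(\mathbb X_S^\top\mathbb X_S)^{-1}z$ and $g^0$ is linear in the noise. It suffices to show that $\|\hat\mu\|_\infty>1$ w.h.p. Indeed, let $j$ attain the maximum. Given $\mathbb X$, we have $g_j^0\hat\mu_j\ge0$ with probability at least $1/2$, and surely if $\varepsilon=0$. In that case $|g_j(\lambda)|>\lambda$ for every $\lambda$.

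Order the rows so that the values of $R_0$ are $r_1\ge r_2\ge\cdots$, and put $\Lambda=\operatorname{diag}(r_i)$. In an orthonormal basis of $\mathbb R^s$ that begins with $z/\sqrt s$, write $\mathbb X_S=\Lambda(u,\mathbb G)$ with $u$ and $\mathbb G$ standard Gaussian. Let $P$ project onto the orthogonal complement of the columns of $\Lambda\mathbb G$, and put $\mathbb M=\Lambda P\Lambda$. Given $\Lambda$, $u$ and $\mathbb G$, the $\hat\mu_j$ are i.i.d. centered Gaussians with variance

$$\sigma^2=s\|\mathbb Mu\|^2/(u^\top\mathbb Mu)^2.$$

The matrix $\Lambda^2-\mathbb M$ has rank less than $s$, so $\mathbb M$ has $s$ eigenvalues that are at least $r_{2s}^2$. Since $u$ is independent of $\mathbb M$, w.h.p. $\|\mathbb Mu\|^2\ge sr_{2s}^4/2$.

Next, $u^\top\mathbb Mu=\min_x\|\Lambda(u-\mathbb Gx)\|^2$. Take $x$ to be the least norm solution of the first $m=\lfloor s/2\rfloor$ equations of $\mathbb Gx=u$. It is independent of the other rows, and $\mathbb E\|x\|^2=m/(s-m-2)=O(1)$. Thus $u^\top\mathbb Mu=O_P(\sum_{i>m}r_i^2)$.

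Put $x_n=(n/s)^{1/\alpha}$. For fixed $t>0$, the number of $r_i$ above $tx_n$ is $(b_0t^{-\alpha}+o_P(1))s$. Hence w.h.p. $t_1x_n\le r_{2s}\le r_{m+1}\le t_2x_n$ for suitable constants $t_1,t_2>0$. Since $\alpha<2$,

$$n\,\mathbb E(R_0^2\mathbf 1\{R_0\le t_2x_n\})=O(nx_n^{2-\alpha})=O(sx_n^2).$$

It follows that $\sum_{i>m}r_i^2=O_P(sx_n^2)$, and so $1/\sigma^2=O_P(1)$. As $q\to\infty$, we conclude that $\|\hat\mu\|_\infty\to\infty$ in probability. ∎

## Appendix D: Thresholds under $\Sigma=I$

In the benchmark setting $v=\sqrt s\,\theta$ and $k=1$. Moreover $\rho=R_0\chi$, where $(p-1)\chi^2$ is a $\chi^2_{p-1}$ variable independent of $(R_0,T,Y)$. Assumption 1 holds by (F1), since $R\le\rho+|T|$.

Write $a_\lambda=t\theta$. By Lemma 1(c),

$$t=\hat c-\frac{n\lambda\sqrt s}{\mathbf T^\top P\mathbf T}=\hat c-(1+o_P(1))\lambda\sqrt s,\qquad \hat c=\frac{\mathbf T^\top P\mathbf Y}{\mathbf T^\top P\mathbf T}=c_0+o_P(1).$$

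So the path is parametrized by $t<\hat c$. Define

$$\hat V(t)=n\|\mathbf Y-t\mathbf T\|_*^2,\qquad\hat\Gamma(t)=2\hat V(t)\max\Big\{\frac1{(\hat c-t)^2},\frac{\vartheta_n}{t^2}\Big\},\qquad\hat\Gamma=\inf_{0<t<\hat c}\hat\Gamma(t).$$

**Lemma 4.** Fix $\epsilon\in(0,1)$. W.h.p., the path succeeds if $n_{p,s}>(1+\epsilon)\hat\Gamma$ and fails if $n_{p,s}<(1-\epsilon)\hat\Gamma$.

*Proof.* For $t\le0$ the LASSO fails, because $z^\top\check\beta=\sqrt s\,t$. For $t>0$, apply Lemma 2 directly to (13), conditionally on $\mathcal H$. The margins are $t/\sqrt s$ on $S$ and $\lambda$ off $S$. By (F4), $F(\lambda,\tau)$ is within 2 of the larger of

$$(1+o(1))\sqrt{2\log s}-\frac t{\tau\sqrt s}\qquad\text{and}\qquad(1+o(1))\sqrt{2\log q}-\frac\lambda\tau.$$

On the other hand,

$$\frac{\hat\Gamma(t)}{n_{p,s}}=(1+o_P(1))\,(\tau_\lambda^\circ)^2\max\Big\{\frac{2s\log s}{t^2},\frac{2\log q}{\lambda^2}\Big\}.$$

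Use Lemma 2 with a constant $\epsilon'$ that is small compared with $\epsilon$, with $\tau=(1\pm\epsilon')\tau_\lambda^\circ$, and with $M=\epsilon'\sqrt{\log\min(s,q)}$. It gives success wherever this ratio is below $1/(1+\epsilon)$, and failure wherever it is above $1/(1-\epsilon)$. ∎

### Proof of Proposition 1

By Lemma 4, it suffices to show that $\hat\Gamma\to\Gamma^*$ in probability, in $[0,\infty]$.

If $V(t)<\infty$, then $\hat V(t)\le n^{-1}\sum_i\rho_i^2(Y_i-tT_i)^2=V(t)+o_P(1)$. Hence $\hat\Gamma\le\Gamma^*+o_P(1)$.

For the lower bound, restrict $\hat V$ and $V$ to the observations with $R_0+|T|+|Y|\le m$. This gives quadratic polynomials $\hat V_m\le\hat V$ and $V_m\uparrow V$. The coefficients of $\hat V_m$ converge in probability to those of $V_m$. From any subsequence we can extract a further one along which these convergences, for all integers $m$, and $\hat c\to c_0$ hold almost surely. Along it,

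$$t_n\to t\quad\text{implies}\quad\liminf\hat V(t_n)\ge V(t).$$

If $Y=c_0T$, then $\hat c=c_0$ and $\hat\Gamma=2\hat V(0)/c_0^2$, while $\Gamma^*=2V(0)/c_0^2$. The lower bound follows.

Otherwise $V(t)>0$ for every $t$. Let $t_n$ be near-minimizers of $\hat\Gamma(\cdot)$, and pass to a subsequence on which $t_n\to t\in[0,c_0]$. There are three cases.

- If $0<t<c_0$, then $\liminf\hat\Gamma(t_n)\ge\Gamma^*$.
- If $t=c_0$, or if $t=0$ and $\vartheta>0$, then $\hat\Gamma(t_n)\to\infty$.
- If $t=0$ and $\vartheta=0$, then $\mathbb ER_0^4<\infty$, so $V$ is continuous or identically infinite. Hence $\liminf\hat\Gamma(t_n)\ge2V(0)/c_0^2\ge\Gamma^*$. ∎

### Proof of Proposition 2

Put $\hat K=n\|\mathbf T\|_*^2$. Truncation shows that $\hat K\to\infty$ in probability, and Lemma 1(b) gives $\hat K=o_P(n/s)$. Let $t_0=c_0$ in case (a) and $t_0=0$ in case (b). Put $y=\mathbf Y-t_0\mathbf T$. Then $V(t_0)<\infty$, and $\hat V(t_0)=V(t_0)+o_P(1)$ by (F1).

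*Step 1: the cross term.* Split $n^{-1}\sum_i\omega_i^2\rho_i^2y_iT_i$ according to whether $R_{0i}\le m$. The part with $R_{0i}\le m$ is $O_P(1)$. The other part is at most

$$\hat K^{1/2}\Big(n^{-1}\sum_i\rho_i^2y_i^2\mathbf 1\{R_{0i}>m\}\Big)^{1/2}.$$

Letting $m\to\infty$ shows that the sum is $o_P(\hat K^{1/2})$. Completing the square gives

$$\hat V(t)=\{\hat K^{1/2}(t-t_0)+o_P(1)\}^2+V(t_0)+o_P(1),\tag{18}$$

where the error terms do not depend on $t$.

*Step 2: centering in case (a).* By Lemma 1(b) and (c),

$$(1+o_P(1))(\hat c-c_0)=n^{-1}\sum_iT_iy_i-n^{-1}\sum_ih_iT_iy_i+o_P(\sqrt{s/n}).$$

The variables $T_iy_i$ are centered with finite variance, so the first sum is $O_P(n^{-1/2})$. Since $\mathbb Eh^2\le(s/n)\,\mathbb E(h\rho^2)=o(s/n)$, the second sum is $o_P(\sqrt{s/n})$ by Cauchy–Schwarz. Hence $\hat K^{1/2}(\hat c-c_0)=o_P(1)$. In case (a) we may therefore replace $t-t_0$ by $t-\hat c$ in (18).

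*Step 3: the value of $\hat\Gamma$.* Suppose that $V(t_0)>0$. Then (18) bounds $\hat V(t)$ below, uniformly in $t$, by $(1-o_P(1))\hat K(\hat c-t)^2$ in case (a), and by $(1-o_P(1))\hat Kt^2$ in case (b). If $V(t_0)=0$, we are in case (a) with $Y=c_0T$, and the bound is an identity.

These bounds give $\hat\Gamma\ge(2-o_P(1))\hat K\ell/\log q$. A matching upper bound comes from a fixed $t$, close to $c_0$ in case (a) and close to 0 in case (b). Thus

$$\frac{\hat\Gamma}{n_{p,s}}=(2+o_P(1))\frac{\hat Ks\ell}n=(2+o_P(1))\frac\ell s\,\Xi,\qquad \Xi=\sum_ih_i^2\,\frac{T_i^2}{\rho_i^2}.$$

*Step 4: concentration.* The ratio of $h$ to $sR_0^2/(n+sR_0^2)$ lies between 1 and $\chi^2$. Also $T/\rho=G^\top\beta_0/\chi$, and $R_0$, $G^\top\beta_0$ and $\chi$ are independent. Therefore

$$\mathbb E\,\Xi=(1+o(1))\,s^2K_n/n,\qquad\operatorname{Var}\Xi=O(\mathbb E\,\Xi),$$

where the variance bound uses $h\le1$. Since $\vartheta>0$, we have $s/\ell\to\infty$. Chebyshev's inequality and Lemma 4 finish the proof. ∎

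## Appendix E: LASSO Support Recovery with General $\Sigma$

### Proof of Corollary 1

*Part ii.* Choose $\epsilon'\in(0,1/2]$ with $(1-\epsilon')(1+\epsilon)\ge(1+\epsilon')^2$. The expected maximum of $m$ standard Gaussians is at most $\sqrt{2\log m}$. By (F4),

$$\Phi\Big(\lambda,(1-\epsilon')c_0,(1+\epsilon')\sqrt{V_\lambda/n}\Big)\le2+\max\Big\{-\epsilon'\sqrt{2\log s},\ \sqrt{2\log2q}-(1+\epsilon')\sqrt{2\log q}\Big\}.$$

The right side tends to $-\infty$, so Theorem 1.i applies.

*Part i.* Put $w=Y-c_0T$ and $r=\lambda\sqrt{s/\lambda_{\min}}$. Averaging over $u=\pm r\theta$ shows that $\bar V_\lambda\gtrsim1+r^2$.

Solve the LASSO using only the columns in $S$. Write the solution as $\Omega^{1/2}(c_0\theta+u)$, with subgradient $\check z$ and residuals $\hat e_i=w_i-Z_i^\top u$. Let $u^{(i)}$ be the analogue of $u$ when the $i$th summand is deleted from the objective. Comparing the two objectives at their two minimizers gives

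$$|\hat e_i|\le|w_i-Z_i^\top u^{(i)}|.\tag{19}$$

The optimality condition is $n^{-1}\mathbb Z^\top\mathbb Zu=n^{-1}\mathbb Z^\top\mathbf w-\lambda\Omega^{1/2}\check z$, and its last term has norm at most $r$. Both $n^{-1}\|\mathbb Z^\top\mathbf w\|$ and $n^{-1}\max_i\|Z_iw_i\|$ are $o_P(1)$. For the components in $L$ this follows from (F1). For the components in $L^\perp$, the mean squares are at most $sV_0/n$. Fix $\delta>0$. By Lemma 3, w.h.p. $u$ and all the $u^{(i)}$ have norm at most $r'=r+\delta(1+r)$.

We next show that w.h.p.

$$\frac1{nq}\sum_i\|C_i\|^2\hat e_i^2\le(1+\epsilon)\bar V_\lambda.\tag{20}$$

Call row $i$ *light* if $R_i\le m$, $|w_i|\le m$ and $\|\bar C_i\|^2\le(1+\delta)q$. Apply (F3) to the vectors $\rho_i(w_i,Z_i)\mathbf 1\{R_i\le m,\,|w_i|\le m\}$. It shows that the light rows contribute at most $(1+O(\delta)+o_P(1))\bar V_\lambda$ to (20), where the constant in $O(\delta)$ does not depend on $m$.

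For the other rows we use (19) and the independence of $u^{(i)}$ from row $i$. On the event that all $\|u^{(i)}\|\le r'$, their contribution has expectation at most

$$\sup_{\|x\|\le r'}\mathbb E\big[q^{-1}\|C\|^2(w-Z^\top x)^2\,\mathbf 1\{\text{not light}\}\big].$$

By Assumption 2 and (F1), the variables $q^{-1}\|C\|^2w^2$ and $q^{-1}\|C\|^2(Z^\top x)^2$ are UI, uniformly over unit vectors $x$. So the last display, divided by $1+r^2$, tends to zero as $n\to\infty$ and then $m\to\infty$. Markov's inequality and a small choice of $\delta$ prove (20).

The correlations of the residual with the columns outside $S$ are

$$n^{-1}\mathbb X_{S^c}^\top\hat e=\lambda\Sigma_{S^cS}\Omega\check z+n^{-1}\Sigma_{S^c|S}^{1/2}\mathbb C^\top\hat e.$$

The entries of the first term are at most $(1-\kappa)\lambda$ in absolute value. Given $\mathbb Z$, $\mathbf Y$ and the norms $\|C_i\|$, the $C_i$ are independent and uniform on spheres. On the event (20), (F2) bounds the conditional probability that some entry of the second term reaches $\kappa\lambda$ in absolute value by

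$$2q\exp\Big\{-\frac{n\kappa^2\lambda^2}{2(1+\epsilon)D\bar V_\lambda}\Big\}\le2q^{-\epsilon}.$$

So strict dual feasibility holds w.h.p., and the restricted solution is the unique solution of (2). ∎

### Proof of Proposition 4

If $\Sigma=I$, then $\widehat X_i=X_i^\circ$ and there is nothing to prove.

In general $\widehat{\mathbb X}=\Lambda\mathbb X^\circ$, where $\Lambda$ is diagonal with $\Lambda_{ii}^{-1}=\|\Sigma^{1/2}U_i\|/\sqrt{\operatorname{tr}\Sigma}$. This function of $U_i$ has mean square one and Lipschitz constant $(\|\Sigma\|/\operatorname{tr}\Sigma)^{1/2}$. Concentration on the sphere gives

$$\|\Lambda-I\|=O_P\big(\sqrt{\|\Sigma\|\log n/\operatorname{tr}\Sigma}\big)=O_P(n^{-1/2}).$$

Use the notation of Section 3 for $(X^\circ,Y)$. By (F3), $n^{-1}\mathbb Z^\top\mathbb Z=I+o_P(1)$ in operator norm. Also $\|\mathbf Y\|=O_P(\sqrt n)$. By sub-Gaussianity and $\log p=O(n)$, the $j$th column of $\mathbb C\Sigma_{S^c|S}^{1/2}$ has norm $O_P(\sigma_j\sqrt n)$, uniformly in $j$.

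Replacing $(\mathbb Z,\mathbb C)$ by $(\Lambda\mathbb Z,\Lambda\mathbb C)$ therefore changes $\Omega^{-1/2}\check\beta$ by a vector of norm $O_P\{(1+\lambda\|v\|)/\sqrt n\}$. It changes the residual by a vector of norm $O_P(1+\lambda\|v\|)$, and leaves the term $\lambda\mu$ in (8) as it is.

By (12), each $\check\beta_j$ and each $g_j$ thus changes by $O_P(\sigma_j\tau_\lambda^\circ)$, uniformly in $j$ and $\lambda$. This is absorbed in (14). The change in $z^\top\check\beta$ is $o_P\{\|v\|(1+\lambda\|v\|)\}$, so failure for $\lambda>\bar\lambda$ persists. The proofs of Theorem 1 and Corollary 1.ii now apply without change. ∎
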